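\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\SR}{SRA}
\DeclareMathOperator{\CAT}{CAT}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[A bi-Lipschitz Whitney theorem]{Small rough angles and a bi-Lipschitz Whitney theorem for Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eriksson-Bique conjectured, and Zolotov proved by means of the {\it small rough angle} ($\SR$) condition, that bounded subsets of $n$-dimensional Alexandrov spaces embed into some $\R^N$ with uniformly bounded distortion. We show that one can take $N=2n+1$. The distortion depends only on the dimension, the diameter and the lower curvature bound; in nonnegative curvature the whole space embeds, with distortion depending only on $n$. No volume bound is assumed. When $n$ is a power of two, the target dimension is within one of the best possible. The same proof applies to spaces with an upper curvature bound, extendable geodesics and $n$-dimensional packing bounds, and there $2n+1$ is optimal for every $n$.
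\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

By Whitney's theorem \cite{W}, a smooth $n$-manifold embeds in $\R^{2n+1}$. For a compact Riemannian manifold such an embedding is bi-Lipschitz, but the proof gives no control of its distortion. In this paper we obtain that control from a one-sided curvature bound. The spaces may be singular, and they may be collapsed at any number of scales.

Our starting point is the theory of small rough angles, introduced by Zolotov \cite{Z1} and developed by Durand-Cartagena and Tyson \cite{DT}. For $0<\alpha<1$, a set satisfies the $\SR(\alpha)$ condition if all of its triples obey
$$
d(x,y)\le\max\{d(x,z)+\alpha d(z,y),\ \alpha d(x,z)+d(z,y)\}.
$$
A space is {\it $\SR(\alpha)$ free} if such subsets have bounded cardinality. The principle behind \cite{DT,Z1} is that, in such a space, a sequence of points can turn into a new direction only a bounded number of times. In those papers this limits the length of a self-contracting or roughly self-contracting curve. We use it to limit the number of {\it scales} at which the geometry around a point can change.

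The same principle underlies Zolotov's embedding theorem \cite{Z2}, which spends new coordinates each time such a change occurs. Our task is to handle all of the changes within one copy of $\R^{2n+1}$. To do so we sharpen the statement that a small pair of points is almost collinear with a distant point. We show that the distant point can be chosen to reproduce the effect of the small pair on {\it every} distance function at the larger scale. The relevant difference quotients, over arbitrarily many scales, then lie close to a family with only $2n$ parameters, and Whitney's dimension count applies.

\subsection{Statement of main results}

A map $f$ has {\it distortion at most $L$} if, for some $c>0$, we have $c\,d(x,y)\le|f(x)-f(y)|\le Lc\,d(x,y)$ for all $x,y$. Alexandrov spaces are complete and geodesic; see \cite{BGP}.

Eriksson-Bique \cite{EB} embedded bounded subsets of manifolds and orbifolds with two-sided sectional curvature bounds into Euclidean space, with uniform bounds on distortion and dimension. He conjectured the same for Alexandrov spaces, and Zolotov \cite[Theorem 2]{Z2} proved this. Both results leave open how small the target dimension can be. Zolotov's local charts use roughly one coordinate for each point of a largest $\SR(\alpha)$ subset, and for fixed $\alpha$ even $\R^n$ has such subsets of size exponential in $n$. Our first theorem gives the following answer.

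\begin{theorem}\label{thm:lower}
Let $M$ be an $n$-dimensional Alexandrov space, $n\ge1$.
\begin{itemize}
\item[(i)] If $M$ has curvature at least $-1$, then every subset of $M$ of diameter at most $R$ embeds into $\R^{2n+1}$ with distortion at most $L(n,R)$.
\item[(ii)] If $M$ has nonnegative curvature, then $M$ embeds into $\R^{2n+1}$ with distortion at most $L(n)$.
\end{itemize}
\end{theorem}

To our knowledge this is new even for smooth manifolds. For a single singular space, we also know of no earlier proof that a bi-Lipschitz embedding into $\R^{2n+1}$ exists with any finite distortion.

Let $N(n)$ be the least dimension that can replace $2n+1$ in (ii). Write $n$ as a sum of $\nu(n)$ distinct powers of two, and consider the product of the real projective spaces of these dimensions. It has nonnegative curvature, and its dual Stiefel--Whitney class in degree $n-\nu(n)$ is nonzero. By a theorem of Thom \cite{Th}, it therefore has no topological embedding into $\R^{2n-\nu(n)}$. Hence
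\begin{equation}\label{eq:N}
2n+1-\nu(n)\le N(n)\le 2n+1.
\end{equation}
Thus $N(n)=2n+O(\log n)$, and $N(n)\in\{2n,2n+1\}$ when $n$ is a power of two. We do not close this remaining gap.

Under an upper curvature bound we obtain the exact answer. A space is {\it $(C_0,n)$-homogeneous} if, for $0<r\le t$, every $r$-separated subset of a ball of radius $t$ has at most $C_0(t/r)^n$ points.

\begin{theorem}\label{thm:upper}
Let $n\ge1$ be an integer and let $M$ be $(C_0,n)$-homogeneous.
\begin{itemize}
\item[(i)] Suppose that $M$ is $\CAT(1)$ and that every nonconstant geodesic of length less than $1$ is an initial segment of one of length $1$. Then every subset of diameter at most $R$ embeds into $\R^{2n+1}$ with distortion at most $L(C_0,n,R)$.
\item[(ii)] Suppose that $M$ is $\CAT(0)$ and that every nonconstant geodesic extends to a ray. Then $M$ embeds into $\R^{2n+1}$ with distortion at most $L(C_0,n)$.
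\end{itemize}
For every $n$, statement {\rm(i)} is false with $\R^{2n}$ in place of $\R^{2n+1}$.
\end{theorem}

Embeddings into some Euclidean space in this setting are due to Lang and Plaut \cite{LP}; see also \cite{Z2}. Neither of our theorems follows by applying a general dimension reduction to these earlier embeddings into Hilbert space. Indeed, a recent preprint \cite{OAI} constructs a doubling subset of Hilbert space with no bi-Lipschitz embedding into any $\R^N$.

If $\Gamma$ is a closed group of isometries of $\R^d$, then $\R^d/\Gamma$ is an Alexandrov space of nonnegative curvature \cite{BGP}. Theorem \ref{thm:lower} therefore has the following consequence.

\begin{corollary}
If $\R^d/\Gamma$ has dimension $n\ge1$, then it embeds into $\R^{2n+1}$ with distortion bounded in terms of $n$ alone.
\end{corollary}

For finite orthogonal groups, generic max filter banks give bi-Lipschitz embeddings into $\R^{2d}$ \cite{CIMP,BT}, with a distortion that depends on the group and on the templates. See \cite{BDMQV} for a survey.

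Several ingredients of the proof have precedents. The bound on the number of directions at a point is the angular total boundedness from which Lebedeva, Ohta and Zolotov \cite{LOZ} deduce $\SR$ freeness. Li and Naber \cite{LN} proved that an Alexandrov space fails to be almost conical at only boundedly many scales around each point; Proposition \ref{prop:conical} is a variant of this, which we prove directly. Organizing an embedding by finitely many scale functions is suggested by \cite{Z2}. Random local building blocks and the Lov\'asz local lemma are used for snowflake embeddings in \cite{GKL,NN}, and the covering count is familiar from \cite{HK}. What we add is the parametrization of difference quotients in Proposition \ref{prop:straight}, and the way in which all the levels are made to share their coordinates.

The paper is arranged as follows. Section \ref{sec:conical} introduces conical points and shows that either curvature bound makes every point conical. Section \ref{sec:embedding} proves an embedding theorem for homogeneous spaces with this property and deduces the results above. Section \ref{sec:questions} lists some questions.

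\section{Conical points}\label{sec:conical}

\subsection{Definitions}

Balls are closed, and a set is $r$-separated if its distinct points are at distance at least $r$. On pairs of points we use the metric $\max\{d(x,x'),d(y,y')\}$. For $q,w\ne p$ write
$$
c_p(q,w)=\frac{d(p,q)^2+d(p,w)^2-d(q,w)^2}{2\,d(p,q)\,d(p,w)}\in[-1,1]
$$
for the cosine of the Euclidean comparison angle at $p$.

\begin{definition}[Dilates]
Let $0<d(p,q)\le d(p,z)$. We call $z$ a {\it $\delta$-dilate of $q$ at $p$} if
$$
|c_p(q,w)-c_p(z,w)|\le\delta\qquad\text{whenever } d(p,q)\le d(p,w)\le d(p,z).
$$
\end{definition}

\begin{remark}
This condition is a strong failure of the $\SR$ condition. Put $r=d(p,q)$ and $\sigma=d(p,z)$, and assume that $r\le\sigma/2$. The choice $w=q$ gives
$$
d(q,z)^2\le(\sigma-r)^2+2\delta\sigma r\le\bigl(\sigma-(1-2\delta)r\bigr)^2 .
$$
Since $d(q,z)\ge r$, the triple $\{p,q,z\}$ violates $\SR(\alpha)$ for each $\alpha<1-2\delta$. The other choices of $w$ carry the information that will save dimensions.
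\end{remark}

\begin{definition}[Conical points]\label{def:conical}
A point $p$ of a metric space $X$ is {\it $(\delta,K)$-conical below $R$} if there are numbers
$$
R=\tau_0(p)\ge\tau_1(p)\ge\dots\ge\tau_K(p)=0
$$
with the following property. Whenever $q\in X$, $0\le s<K$ and
\begin{equation}\label{eq:range}
2\tau_{s+1}(p)<d(p,q)\le\sigma<\tau_s(p),
\end{equation}
the point $q$ has a $\delta$-dilate $z\in X$ at $p$ with $d(p,z)=\sigma$.
\end{definition}

No regularity of the functions $\tau_s$ is required.

\begin{example}
The apex of a Euclidean cone is $(0,1)$-conical below every scale. A point $a>0$ of the half-line $[0,\infty)$ is $(0,2)$-conical below every $R\ge a$, with $\tau_1=a$. At that scale one of its two directions ends.
\end{example}

We record two elementary estimates. First, suppose that $d(p,a)=d(p,a')\le d(p,b)$ and $d(a,a')\le\eps\,d(p,a)$. Then $|d(a,b)^2-d(a',b)^2|\le4\eps\,d(p,a)\,d(p,b)$, so
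\begin{equation}\label{eq:stable}
|c_p(a,b)-c_p(a',b)|\le2\eps .
\end{equation}
Second, let $B$ be a ball of radius $t\ge r$ in a $(C_0,n)$-homogeneous space. Assigning each point of $B$ to a nearest point of a maximal $r/3$-separated subset, we see that
\begin{equation}\label{eq:pairs}
\text{an $r$-separated subset of $B\times B$ has at most $C_0^2(3t/r)^{2n}$ elements.}
\end{equation}

\subsection{Curvature bounds and conical points}

\begin{proposition}\label{prop:conical}
Let $M$ satisfy one of the four hypotheses in Theorems \ref{thm:lower} and \ref{thm:upper}. Let $Y\subset M$ have diameter at most $R$, and let $X$ be its closed $R$-neighborhood. Then $X$ is $(C_0,n)$-homogeneous, where $C_0=C_0(n,R)$ in the setting of Theorem \ref{thm:lower}. For each $0<\delta<1$ there is $K=K(\delta,C_0,n,R)$ such that every point of $Y$ is $(\delta,K)$-conical below $R$ in $X$. If the curvature bound is zero, neither $C_0$ nor $K$ depends on $R$.
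\end{proposition}

\begin{proof}
Let $\kappa\in\{-1,0,1\}$ be the curvature bound. Under a lower bound, the Bishop--Gromov inequality \cite{BGP} shows that an $r$-separated subset of a ball of radius $t\ge r$ has at most $v_\kappa(3t)/v_\kappa(r/2)$ points, where $v_\kappa$ is the volume of a model ball. Since $\diam X\le3R$, this gives homogeneity, with $C_0=6^n$ if $\kappa=0$.

Fix $p\in Y$ and put $\eps=\delta/20$. For unit speed geodesics $\gamma,\eta$ from $p$, let $\theta_{\gamma,\eta}(u,t)$ be the angle at $p$ of the model triangle of curvature $\kappa$ for $p,\gamma(u),\eta(t)$. We consider only $u,t\le r_0$, where $r_0$ is chosen as follows. If $\kappa=0$, let $r_0=R$. Otherwise let $r_0=2^{-k}R\le1$, with $k=k(\eps,R)$ so large that
\begin{equation}\label{eq:proxy}
|\cos\theta_{\gamma,\eta}(u,t)-c_p(\gamma(u),\eta(t))|\le\eps\qquad\text{for }u,t\le r_0 .
\end{equation}
Such a choice exists because the differences between the three model angles and the three Euclidean angles have the same sign, and their sum is $\kappa$ times the area of the model triangle.

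The curvature assumption says that $\theta_{\gamma,\eta}$ is monotone. It is nonincreasing in both variables under a lower bound \cite{BGP}, and nondecreasing in both under an upper bound \cite{BH}.

\smallskip
\noindent{\bf Step 1.} We find geodesics $\gamma_1,\dots,\gamma_N$ from $p$, of lengths $\ell_i\le r_0$ and with $N\le C_0(4/\eps)^n$, such that the following holds. For each geodesic $\gamma$ from $p$ of length $0<\ell\le r_0$ there is an index $i$ with
\begin{equation}\label{eq:net}
\ell_i\ge\ell/2\qquad\text{and}\qquad d(\gamma(t),\gamma_i(t))\le\eps t\quad\text{for }t\le\min\{\ell,\ell_i\}.
\end{equation}

Under a lower bound we choose them greedily. At each stage, the candidates are the nonconstant geodesics from $p$ of length at most $r_0$ that make an angle at least $\eps/2$ with all those already chosen. We pick a candidate whose length is at least half the supremum of the lengths of the candidates. For small $t$, the points $\gamma_i(t)$ chosen so far are $\eps t/4$-separated, so the process stops within the stated number of steps. Given $\gamma$, let $i$ be the first index with $\angle(\gamma,\gamma_i)<\eps/2$. Then $\gamma$ was a candidate at stage $i$, whence $\ell_i\ge\ell/2$. Hinge comparison bounds $d(\gamma(t),\gamma_i(t))$ by $\frac\eps2\sinh t$ if $\kappa=-1$ and by $\frac\eps2t$ if $\kappa=0$. This proves \eqref{eq:net}.

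Under an upper bound, take the geodesics from $p$ to a maximal $\eps r_0/2$-separated subset of the sphere of radius $r_0$ about $p$. Extend $\gamma$ to length $r_0$ and choose $i$ with $d(\gamma(r_0),\gamma_i(r_0))\le\eps r_0/2$. Write $D(t)=d(\gamma(t),\gamma_i(t))$. By monotonicity, $D(t)/t$ is nondecreasing if $\kappa=0$, and $\sin(D(t)/2)/\sin t$ is nondecreasing if $\kappa=1$. Either statement gives \eqref{eq:net}.

\smallskip
\noindent{\bf Step 2.} Write $\theta_{ij}=\theta_{\gamma_i,\gamma_j}$. The monotone function $t\mapsto\theta_{ij}(t,t)$ takes values in $[0,\pi]$. Hence at most $\pi/\eps+1$ points divide its domain into open intervals on which it varies by at most $\eps$. Collect these points for all $i,j$, together with the lengths $\ell_i$, the numbers $R,R/2,\dots,r_0$, and $0$. List them in decreasing order as $\tau_0,\tau_1,\dots$, repeating $0$ if necessary to reach a length $K$ that depends only on the stated data.

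\smallskip
\noindent{\bf Step 3.} Assume \eqref{eq:range} and put $r=d(p,q)$. Since $\tau_s>2\tau_{s+1}$, we have $\tau_s\le r_0$. Apply \eqref{eq:net} to a geodesic from $p$ to $q$. The resulting index $i$ has $\ell_i\ge r/2>\tau_{s+1}$, and therefore $\ell_i\ge\tau_s$. Thus $z=\gamma_i(\sigma)$ is defined, and $d(q,\gamma_i(r))\le\eps r$. We claim that $z$ is a $\delta$-dilate of $q$.

Let $r\le t=d(p,w)\le\sigma$, and let $\eta$ be a geodesic from $p$ to $w$. In the same way we find $j$ with $\ell_j\ge\tau_s$ and $d(\eta(u),\gamma_j(u))\le\eps u$ for $u\le t$. Put
$$
\theta_1=\theta_{\gamma_i,\eta}(r,r),\qquad\theta_2=\theta_{\gamma_i,\eta}(r,t),\qquad\theta_3=\theta_{\gamma_i,\eta}(\sigma,t).
$$
By \eqref{eq:stable} and \eqref{eq:proxy},
$$
|\cos\theta_1-\cos\theta_{ij}(r,r)|\le4\eps,\qquad|\cos\theta_3-\cos\theta_{ij}(\sigma,t)|\le4\eps .
$$
The angle $\theta_{ij}(\sigma,t)$ lies between $\theta_{ij}(r,r)$ and $\theta_{ij}(\sigma,\sigma)$, and these differ by at most $\eps$ by Step 2. Hence $|\cos\theta_1-\cos\theta_3|\le9\eps$. Since $\theta_2$ lies between $\theta_1$ and $\theta_3$, also $|\cos\theta_2-\cos\theta_3|\le9\eps$. Finally, \eqref{eq:stable} and \eqref{eq:proxy} give
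$$
|c_p(q,w)-\cos\theta_2|\le3\eps,\qquad|c_p(z,w)-\cos\theta_3|\le\eps .
$$
Therefore $|c_p(q,w)-c_p(z,w)|\le13\eps\le\delta$.
\end{proof}

\section{Embedding spaces with conical points}\label{sec:embedding}

\subsection{Main theorem}

Throughout this section $X$ is $(C_0,n)$-homogeneous, $m>2n$ is an integer, and $J=123^nC_0$. Curvature plays no further part.

\begin{theorem}\label{thm:abstract}
There is $\delta_0=\delta_0(C_0,n,m)\in(0,1)$ with the following property. Let $E\subset X$ be a finite set of diameter at most $R$, all of whose points are $(\delta_0,K)$-conical below $R$. Then $E$ embeds into $\R^m$ with distortion at most $L(C_0,n,m,K)$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:lower} and \ref{thm:upper}]
Let $Y$ be the set to be embedded. It is separable, so it has an increasing sequence of finite subsets $E_k$ with dense union. Apply Proposition \ref{prop:conical} and Theorem \ref{thm:abstract} with $m=2n+1$. In parts (i) we apply the proposition to $Y$. In parts (ii) we apply it to each $E_k$ and use that the constants do not depend on the diameter.

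After translating and rescaling, we obtain maps $f_k:E_k\to\R^{2n+1}$ that vanish at a fixed point of $E_1$ and satisfy $d(x,y)\le|f_k(x)-f_k(y)|\le L\,d(x,y)$, with $L$ independent of $k$. A subsequence converges at every point of $\bigcup_kE_k$. The limit extends by continuity to $Y$ and satisfies the same bounds.

For the last assertion of Theorem \ref{thm:upper}, let $M$ be the spherical join of $n+1$ three-point sets. It is a compact spherical building, hence $\CAT(1)$ \cite{BH}. It is a finite union of isometric copies of the unit $n$-sphere, one of which contains any given geodesic of length less than $1$. Thus it satisfies the hypotheses of (i). By van Kampen's theorem \cite{vK}, it has no topological embedding into $\R^{2n}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:abstract}}

The proof rests on two propositions. The first treats pairs that are arbitrarily small relative to a given scale function, provided that they have dilates at that scale.

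\begin{proposition}\label{prop:straight}
There is $\delta_0=\delta_0(C_0,n,m)\in(0,\frac1{100}]$ with the following property. Let $E\subset X$ be finite and let $\rho:X\to[0,\infty)$ be $\frac1{10}$-Lipschitz. Then there is $g:E\to\R^m$ with $\Lip(g)\le4J$ and $|g|\le2J\rho$ such that
$$
|g(p)-g(q)|\ge\delta_0\,d(p,q)
$$
for all $p,q\in E$ that satisfy
\begin{itemize}
\item[(a)] $0<d(p,q)\le\delta_0\rho(p)$, and
\item[(b)] for each $\sigma\in[\rho(p)/2,4\rho(p)]$, the point $q$ has a $\delta_0$-dilate at $p$ whose distance from $p$ is $\sigma$.
\end{itemize}
\end{proposition}

The second treats pairs whose size is comparable to the scale function. It needs only homogeneity.

\begin{proposition}\label{prop:general}
Let $E\subset X$ be finite, let $\rho:X\to[0,\infty)$ be $1$-Lipschitz, and let $f:E\to\R^m$ be $L$-Lipschitz. Let $A\ge1$ and $0<\eps\le1$. Then there is $f':E\to\R^m$ with $\Lip(f'-f)\le\eps$ such that
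$$
|f'(x)-f'(y)|\ge c\,d(x,y)\qquad\text{whenever }\ \rho(x)/A\le d(x,y)\le A\rho(x).
$$
Here $c>0$ depends only on $C_0,n,m,L,A,\eps$.
\end{proposition}

We first derive the theorem from these statements.

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Take $\delta_0$ from Proposition \ref{prop:straight}. With $\tau_s(p)$ as in Definition \ref{def:conical}, put
$$
\rho_s(x)=\min_{p\in E}\bigl(\tau_s(p)+d(x,p)\bigr),\qquad x\in X,\quad0\le s\le K.
$$
These functions are $1$-Lipschitz and nonincreasing in $s$. On $E$ we have $\rho_s\le\tau_s$, $\rho_0=R$ and $\rho_K=0$. For $s<K$, let $g_s$ be the map that Proposition \ref{prop:straight} gives for $\rho=\rho_s/10$. Set
$$
\Lambda=1+\frac{64J}{\delta_0},\qquad A=\frac{40JK\Lambda^K}{\delta_0},\qquad f=\sum_{s=0}^{K-1}\Lambda^sg_s .
$$
Then $\Lip(f)\le4JK\Lambda^K$.

\smallskip
\noindent{\bf Step 1.} Let $x,y\in E$ and $r=d(x,y)>0$. We claim that
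\begin{equation}\label{eq:level}
A\rho_{s+1}(x)\le r\le\rho_s(x)/A\quad\Longrightarrow\quad|g_s(x)-g_s(y)|\ge\delta_0r/4 .
\end{equation}
Choose $p\in E$ with $\tau_{s+1}(p)+d(x,p)=\rho_{s+1}(x)\le r/A$. Then
$$
r/2\le d(p,y)\le2r,\qquad2\tau_{s+1}(p)<d(p,y),\qquad\tau_s(p)\ge\rho_s(p)\ge Ar/2 .
$$
For $\rho=\rho_s/10$ it follows that $d(p,y)\le40\rho(p)/A\le\delta_0\rho(p)$ and $4\rho(p)<\tau_s(p)$. By Definition \ref{def:conical}, the pair $(p,y)$ satisfies (a) and (b). Hence
$$
|g_s(x)-g_s(y)|\ge\delta_0\,d(p,y)-4J\,d(x,p)\ge\frac{\delta_0r}2-\frac{4Jr}A\ge\frac{\delta_0r}4 .
$$

\smallskip
\noindent{\bf Step 2.} Call a pair of distinct points $x,y\in E$ {\it exceptional} if
$$
\rho_s(u)/A\le d(x,y)\le A\rho_s(u)\qquad\text{for some $s<K$ and some $u\in\{x,y\}$.}
$$
We show that every other pair satisfies
\begin{equation}\label{eq:ordinary}
|f(x)-f(y)|\ge\delta_0\,d(x,y)/8 .
\end{equation}
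Put $r=d(x,y)$. Since $\rho_K(x)=0<r\le\rho_0(x)$ and the pair is not exceptional, there is $s<K$ with $A\rho_{s+1}(x)<r<\rho_s(x)/A$.

For $s<i<K$ we have $\rho_i(x)<r/A$, and so $\rho_i(y)\le2r\le Ar$. As the pair is not exceptional, this forces $\rho_i(y)<r/A$. Since $|g_i|\le J\rho_i$, we obtain
$$
\sum_{i>s}\Lambda^i|g_i(x)-g_i(y)|\le\frac{2JK\Lambda^Kr}A\le\frac{\delta_0r}{16}.
$$
For the earlier levels we use only their Lipschitz constants:
$$
\sum_{i<s}\Lambda^i|g_i(x)-g_i(y)|\le\frac{4J\Lambda^sr}{\Lambda-1}=\frac{\delta_0\Lambda^sr}{16}.
$$
By \eqref{eq:level}, the term with $i=s$ is at least $\delta_0\Lambda^sr/4$. This proves \eqref{eq:ordinary}.

\smallskip
\noindent{\bf Step 3.} Starting from $f$, apply Proposition \ref{prop:general} successively with $\rho_0,\dots,\rho_{K-1}$ and the constant $A$. Suppose that before a given application all pairs treated so far are separated by at least $c$ times their distance, where $c\le1$. Initially this holds with $c=\delta_0/8$, by \eqref{eq:ordinary}. Take $\eps=c/2$. The old pairs then keep the lower bound $c/2$, and the new exceptional pairs acquire a positive lower bound. The Lipschitz constant increases by at most $1$.

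After $K$ applications every pair has been treated. All constants depend only on $C_0,n,m,K$.
\end{proof}

\begin{remark}
At the small scales belonging to level $s$, we know nothing about the earlier maps $g_i$ except that they are Lipschitz. The weights $\Lambda^s$ make this harmless. Conversely, the later maps have large derivatives but negligible amplitude. This is why the levels need no separate coordinates. The weights remain bounded because the number of levels is bounded.
\end{remark}

\subsection{Proofs of the two propositions}

Both proofs use random sums of the same bump functions. Let $\rho:X\to[0,\infty)$ be $\frac1{10}$-Lipschitz. Choose a maximal set $W\subset\{\rho>0\}$ whose distinct points satisfy $d(w,w')\ge\frac1{100}\max\{\rho(w),\rho(w')\}$. Put
$$
\psi(u)=(1-u)_+^2,\qquad\varphi_w(x)=\rho(w)\,\psi\!\left(\frac{d(x,w)^2}{\rho(w)^2}\right).
$$
For vectors $v_w$ in the closed unit ball of $\R^m$, define $g_v=\sum_{w\in W}\varphi_wv_w$.

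\begin{lemma}\label{lem:bumps}
Let $x\in X$.
\begin{itemize}
\item[(i)] If $\rho(x)>0$, there is $w\in W$ with $d(x,w)\le\rho(x)/99$. For this $w$ we have $\varphi_w(x)\ge\rho(x)/2$.
\item[(ii)] If $\varphi_w(x)>0$, then $0.9\rho(w)\le\rho(x)\le1.1\rho(w)$. There are at most $J$ such $w$.
\item[(iii)] We have $\Lip(g_v)\le4J$ and $|g_v|\le2J\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
By maximality, some $w$ satisfies $100\,d(x,w)\le\max\{\rho(x),\rho(w)\}\le\rho(x)+d(x,w)/10$. This gives the first assertion of (i), and the second follows by substitution.

If $\varphi_w(x)>0$, then $d(x,w)<\rho(w)$, which gives the inequalities in (ii). Such points $w$ form a $\rho(x)/110$-separated subset of $B(x,\rho(x)/0.9)$, so there are at most $J$ of them.

Finally, each $\varphi_w$ is $2$-Lipschitz and bounded by $\rho(w)$. At most $2J$ terms contribute to $g_v(x)-g_v(y)$, and (iii) follows.
\end{proof}

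A {\it test} consists of a finite set $I\subset W$, real numbers $(a_w)_{w\in I}$ with $\max|a_w|\ge\frac12$, and a vector $b\in\R^m$.

\begin{lemma}\label{lem:LLL}
Consider finitely many tests with $\#I\le2J$, such that each $w\in W$ occurs in at most $Q$ of them. If $\eta>0$ and $2eJQ(2\eta)^m\le1$, then the vectors $v_w$ can be chosen so that
$$
\Bigl|b+\sum_{w\in I}a_wv_w\Bigr|>\eta\qquad\text{for every test.}
$$
\end{lemma}

\begin{proof}
Choose the vectors that occur in the tests independently and uniformly in the unit ball, and set the others equal to zero. For a given test, condition on all vectors except one with $|a_w|\ge\frac12$. Failure confines this vector to a ball of radius $2\eta$, so it has probability at most $(2\eta)^m$. Each test shares a vector with at most $2JQ-1$ others.

The Lov\'asz local lemma \cite[Corollary 5.1.2]{AS} states that finitely many events of probability at most $P$, each independent of the collection of all but at most $D$ of the others, can be avoided simultaneously if $eP(D+1)\le1$. This gives the conclusion.
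\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:straight}]
Let $0<\delta\le\frac1{100}$, to be fixed at the end. Call a pair $(p,q)$ in $E$ {\it admissible} if it satisfies (a) and (b) with $\delta$ in place of $\delta_0$. In this proof, $C$ and $C_1$ depend only on $C_0,n,m$, and in particular not on $\delta$.

For an admissible pair put $r=d(p,q)$ and $t=\rho(p)$, and let $\sigma$ be the integer power of $2$ in $(2t,4t]$. Fix a $\delta$-dilate $z$ of $q$ with $d(p,z)=\sigma$. Define
$$
\lambda(w)=\frac{\sigma^2+d(p,w)^2-d(z,w)^2}{2\sigma},\qquad
a_w(p,z)=\frac4{\rho(w)}\left(1-\frac{d(p,w)^2}{\rho(w)^2}\right)_+\lambda(w).
$$
The point $q$ does not appear in these formulas.

\smallskip
\noindent{\bf Step 1.} We claim that, for every $w\in W$,
\begin{equation}\label{eq:secant}
\left|\frac{\varphi_w(q)-\varphi_w(p)}r-a_w(p,z)\right|\le C\delta .
\end{equation}
Both terms vanish if $\varphi_w(p)=\varphi_w(q)=0$. Otherwise, Lemma \ref{lem:bumps} and $r\le\delta t$ give $0.9t\le\rho(w)\le1.2t$ and $d(p,w)\le\sigma$. Put
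$$
\lambda'(w)=\frac{r^2+d(p,w)^2-d(q,w)^2}{2r}.
$$
The numbers $\lambda(w)$ and $\lambda'(w)$ equal $d(p,w)$ times $c_p(z,w)$ and $c_p(q,w)$, respectively, and both vanish if $w=p$. Hence
\begin{equation}\label{eq:lambda}
|\lambda'(w)-\lambda(w)|\le\delta\sigma .
\end{equation}
Indeed, this follows from the definition of a dilate if $d(p,w)\ge r$, and from $2r\le\delta\sigma$ otherwise.

Now let $u=d(p,w)^2/\rho(w)^2$ and
$$
h=\frac{d(q,w)^2-d(p,w)^2}{\rho(w)^2}=\frac{r^2-2r\lambda'(w)}{\rho(w)^2}.
$$
Then $|h|\le Cr/t$. Since $\psi'(u)=-2(1-u)_+$ is $2$-Lipschitz, we have $|\psi(u+h)-\psi(u)+2(1-u)_+h|\le h^2$. Multiplying by $\rho(w)/r$ gives
$$
\left|\frac{\varphi_w(q)-\varphi_w(p)}r-\frac{4(1-u)_+\lambda'(w)}{\rho(w)}\right|\le\frac{Cr}t\le C\delta .
$$
Together with \eqref{eq:lambda}, this proves \eqref{eq:secant}.

\smallskip
\noindent{\bf Step 2.} We show that $a_w(p,z)\ge1$ for some $w\in W$. By (b), $q$ has a $\delta$-dilate $z_1$ with $d(p,z_1)=t/2$. Test the definition of a dilate at the point $z_1$, first for $z_1$ itself and then for $z$. This gives $c_p(q,z_1)\ge1-\delta$ and $c_p(z,z_1)\ge1-2\delta$. Thus $\lambda(z_1)\ge0.49t$.

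Since $\rho(z_1)\le1.05t$, Lemma \ref{lem:bumps}(i) provides $w\in W$ with $d(w,z_1)\le0.011t$. The function $\lambda$ is $3$-Lipschitz on $B(p,\sigma)$, so $\lambda(w)\ge0.45t$. Moreover, $d(p,w)\le0.511t$ and $0.94t\le\rho(w)\le1.06t$. It follows that
$$
a_w(p,z)\ge\frac{4\cdot0.7\cdot0.45}{1.06}>1 .
$$

\smallskip
\noindent{\bf Step 3.} Suppose that $(p,z)$ and $(p',z')$ arise from admissible pairs with the same $\sigma$, and that they are at distance at most $\delta\sigma$. Then
\begin{equation}\label{eq:continuity}
|a_w(p,z)-a_w(p',z')|\le C\delta\qquad\text{for every }w\in W.
\end{equation}
To see this, we may assume that $\varphi_w(p)+\varphi_w(p')>0$. Then $\rho(w)$ is comparable to $\sigma$, and all the distances in the formulas are at most $C\sigma$. In this range $a_w$ is a $C/\sigma$-Lipschitz function of $d(p,w)$ and $d(z,w)$.

For each $\sigma$, choose a maximal $\delta\sigma$-separated family among the pairs $(p,z)$ that arise with this $\sigma$. To each member attach the test
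$$
I=\{w:\varphi_w(p)>0\},\qquad a_w=a_w(p,z),\qquad b=0.
$$
It is a test by Step 2, and there are finitely many tests because $E$ is finite. If a given $w$ occurs in one of them, then $1.8\rho(w)<\sigma\le4.4\rho(w)$ and $p,z\in B(w,2\sigma)$. At most two values of $\sigma$ are possible. By \eqref{eq:pairs}, each $w$ therefore occurs in at most $Q=C\delta^{-2n}$ tests.

\smallskip
\noindent{\bf Step 4.} For any admissible $(p,q)$, choose a member $(p',z')$ of the family within $\delta\sigma$ of $(p,z)$. Use \eqref{eq:secant} and \eqref{eq:continuity} for the at most $3J$ indices $w$ with $\varphi_w(p)+\varphi_w(q)+\varphi_w(p')>0$. For every choice of $v$, we get
$$
\Bigl|\frac{g_v(q)-g_v(p)}r-\sum_wa_w(p',z')v_w\Bigr|\le C_1\delta .
$$
Put $\eta=(C_1+1)\delta$. Then $2eJQ(2\eta)^m\le C\delta^{m-2n}$. Since $m>2n$, we can fix $\delta=\delta_0(C_0,n,m)$ so that this is at most $1$. Lemma \ref{lem:LLL} now yields $v$ with $|g_v(q)-g_v(p)|\ge\delta_0r$ for all admissible pairs. By Lemma \ref{lem:bumps}(iii), $g=g_v|_E$ has the required properties.
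\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Use the bump functions for $\tilde\rho=\rho/(10A)$, and put
$$
F_v=\frac{4J}\eps f+g_v,\qquad f'=\frac\eps{4J}F_v .
$$
For every $v$ we have $\Lip(f'-f)\le\eps$ and $\Lip(F_v)\le L':=4J(L/\eps+1)$. We must separate the ordered pairs of distinct points with
$$
10\tilde\rho(x)\le d(x,y)\le10A^2\tilde\rho(x).
$$
Assign to such a pair the integer power $\sigma$ of $2$ in $(\tilde\rho(x)/2,\tilde\rho(x)]$. Then $d(x,y)\le20A^2\sigma$, and both $\tilde\rho(x)$ and $\tilde\rho(y)$ are at most $4A^2\sigma$.

Let $0<\delta<\frac12$. For each $\sigma$, choose a maximal $\delta\sigma$-separated family of the pairs assigned to it. To each member $(x,y)$ attach
\begin{gather*}
I=\{w:\varphi_w(x)+\varphi_w(y)>0,\ \tilde\rho(w)\ge\delta\sigma\},\\
a_w=\frac{\varphi_w(x)-\varphi_w(y)}\sigma,\qquad b=\frac{4J}{\eps\sigma}\bigl(f(x)-f(y)\bigr).
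\end{gather*}
The point $w$ that Lemma \ref{lem:bumps}(i) gives for $x$ belongs to $I$. It has $\varphi_w(y)=0$, because $d(y,w)\ge9\tilde\rho(x)>\tilde\rho(w)$. Thus $a_w\ge\frac12$, and we have a test with $\#I\le2J$.

If a given $w$ occurs in such a test, then $\delta\sigma\le\tilde\rho(w)\le5A^2\sigma$ and $x,y\in B(w,25A^2\sigma)$. At most $\log_2(10A^2/\delta)$ values of $\sigma$ are possible. By \eqref{eq:pairs}, each $w$ occurs in at most
$$
Q=C(C_0,n,A)\,\delta^{-2n}\log(1/\delta)
$$
tests. Put $\eta=(2J+2L'+1)\delta$. Since $m>2n$, the hypothesis of Lemma \ref{lem:LLL} holds for a sufficiently small $\delta$ that depends only on the permitted data. Fix this $\delta$ and the resulting $v$.

For a member $(x,y)$ of the family, the indices omitted from $I$ contribute at most $2J\delta\sigma$ to $F_v(x)-F_v(y)$. Hence $|F_v(x)-F_v(y)|\ge(2L'+1)\delta\sigma$. Every other pair assigned to $\sigma$ lies within $\delta\sigma$ of a member, and passing to it costs at most $2L'\delta\sigma$. All the required pairs therefore satisfy
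$$
|f'(x)-f'(y)|\ge\frac{\eps\delta\sigma}{4J}\ge\frac{\eps\delta}{80JA^2}\,d(x,y).\qedhere
$$
\end{proof}

\section{Questions and further comments}\label{sec:questions}

\begin{question}
Does Theorem \ref{thm:lower} hold with $\R^{2n}$ as the target?
\end{question}

By \eqref{eq:N}, this is the only possible improvement when $n$ is a power of two. The example for Theorem \ref{thm:upper} shows that a proof would have to use more than homogeneity and conical points. One would presumably need a uniformly controlled way of removing double points in Proposition \ref{prop:general}.

\begin{question}
Can nonnegatively curved $n$-dimensional Alexandrov spaces be embedded into a Euclidean space of dimension $O(n)$ with distortion polynomial in $n$?
\end{question}

Our distortion bounds are very large, since the number $K$ of levels is large and the weights $\Lambda^s$ grow exponentially. We have not tried to optimize them.

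\begin{question}
Suppose that $X$ is $\SR(\alpha)$ free for every $\alpha<1$. Is the least dimension of a Euclidean space into which $X$ embeds bi-Lipschitzly bounded in terms of the Assouad dimension of $X$ alone?
\end{question}

The $\SR$ hypothesis supplies almost collinear triples, but it need not supply dilates. Our proof uses dilates in an essential way in \eqref{eq:lambda}.

\end{document}
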